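\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}_{2s}}

\begin{document}

\begin{frontmatter}

\title{A short proof of monotonicity and Liouville theorems for fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen and Wu that positive entire solutions of $u_t+(-\Delta)^su=f(u)$ in a half space increase in the normal direction. We first compare an antisymmetric function with the free fractional heat flow of its positive and negative parts. This single estimate lets the plane advance in steps of fixed length, with no narrow region principle, compactness argument or Hopf lemma. The condition $f'(0)\le0$ is not needed. We treat all solutions that are bounded in slabs and, when $f'$ is bounded, all solutions growing at most like $|x|^\gamma$ with $\gamma<2s$. We then deduce the Liouville theorems in the half space and in the whole space.
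\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper, we study entire solutions, that is, solutions defined for all times, of the half space problem
\begin{equation}\label{half}
\begin{cases}
u_t+\fl u=f(u), & (x,t)\in\R^n_+\times\R,\\
u=0, & (x,t)\notin\R^n_+\times\R,
\end{cases}
\end{equation}
and of the whole space equation
\begin{equation}\label{whole}
u_t+\fl u=f(u),\qquad (x,t)\in\R^n\times\R .
\end{equation}
Here $0<s<1$, $x=(x_1,x')$, $\R^n_+=\{x_1>0\}$, and
\[
\fl u(x,t)=C_{n,s}\,P.V.\int_{\R^n}\frac{u(x,t)-u(y,t)}{|x-y|^{n+2s}}\,dy,
\]
normalized to have symbol $|\xi|^{2s}$. Let $\Ls$ be the space of functions that are integrable against $(1+|x|)^{-n-2s}$. A solution is a continuous function $u$ on $\R^n\times\R$ with $u(\cdot,t)\in\Ls$ for each $t$, such that in the open set where the equation is posed, $u_t$ is continuous, $u(\cdot,t)$ is $C^{1,1}_{loc}$, and the equation holds pointwise.

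For elliptic equations in a half space, monotonicity goes back to Dancer and to Berestycki, Caffarelli and Nirenberg when $s=1$; see \cite{BCN}. For $s<1$, bounded solutions were treated in \cite{FW,BDGQ}, and solutions bounded in slabs were treated recently by Chen, Guo and Wu \cite{CGW}.

For parabolic equations with $s=1$, Pol\'a\v cik, Quittner and Souplet \cite{PQS} proved the monotonicity of bounded entire solutions and used it to reduce the dimension in Liouville theorems. Chen and Wu \cite{CW} obtained the fractional counterpart. They start the moving plane with a narrow region principle and continue by contradiction. If $u$ is small where the plane stops, they use $f'(0)\le0$ and a second maximum principle. Otherwise they pass to a limit of translates, by regularity theory, and apply a Hopf lemma. Chen and Ma \cite{CM} replaced this limit by two applications of an ``averaging effect''. Their argument allows a fractional time derivative and unbounded solutions. It keeps the narrow region principle and the condition $f'(0)\le 0$, and it assumes that $u$ is uniformly continuous and that $f'$ is bounded above.

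Our proof has one key ingredient. Write $\cH=\partial_t+\fl$ and
\[
\Sigma_\lambda=\{x_1<\lambda\},\qquad T_\lambda=\{x_1=\lambda\},\qquad x^\lambda=(2\lambda-x_1,x').
\]
Let $p_r$ be the heat kernel of $\fl$ in $\R^n$. For $x,y\in\Sigma_\lambda$, put
\[
q_r(x,y)=p_r(x-y)-p_r(x-y^\lambda),\qquad Q_rg(x)=\int_{\Sigma_\lambda}q_r(x,y)g(y)\,dy .
\]
An inequality $\cH w\ge a$ at a point will mean that $w_t$ exists there, that the principal value exists in $(-\infty,+\infty]$, and that their sum is at least $a$.

\begin{theorem}[Maximum principle for antisymmetric functions]\label{MP}
Let $L\ge0$, $0\le M\le\infty$ and $0\le\gamma<2s$. Let $w$ be continuous on $\R^n\times[t_0,t_1]$, with $w(\cdot,t)\in\Ls$ and $w(x^\lambda,t)=-w(x,t)$. Suppose that, in $\Sigma_\lambda\times(t_0,t_1]$, we have $w\ge-C(1+|x|)^\gamma$ and
\begin{equation}\label{super}
\cH w\ge-L|w|\quad\text{wherever } w<M .
\end{equation}
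Let $g,h$ be continuous on $\overline{\Sigma_\lambda}$ and zero on $T_\lambda$, with
\[
0\le g,h\le C(1+|x|)^\gamma,\qquad g\le M,\qquad w(\cdot,t_0)\ge g-h .
\]
Then, for $x\in\Sigma_\lambda$ and $0<r\le t_1-t_0$,
\[
w(x,t_0+r)\ge e^{-Lr}Q_rg(x)-e^{Lr}Q_rh(x).
\]
\end{theorem}

From it we derive the main result.

\begin{theorem}[Monotonicity in a half space]\label{MH}
Let $f\in C^1([0,\infty))$ with $f(0)\ge0$, and let $u\ge0$ solve \eqref{half}. Assume one of the following:
\begin{itemize}
\item[(a)] $u$ is bounded in $\{0<x_1<R\}\times\R$ for every $R>0$;
\item[(b)] $f'$ is bounded, and $u\le C(1+|x|)^\gamma$ for some $\gamma\in[0,2s)$, where $C$ may depend on $t$ in a locally bounded way.
\end{itemize}
Then

(i) $u$ is nondecreasing in $x_1$. If $u$ is positive in $\R^n_+\times\R$, then $\partial u/\partial x_1>0$ there.

(ii) If $u$ is bounded, then $v(x',t)=\lim_{x_1\to\infty}u(x_1,x',t)$ is a bounded classical solution of
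\begin{equation}\label{low}
v_t+\fl v=f(v),\qquad (x',t)\in\R^{n-1}\times\R ,
\end{equation}
and $v\ge u$. In particular, $v$ is positive if $u$ is.
\end{theorem}

Classical in (ii) means $C^1$ in $t$ and $C^{2s+\alpha}$ in $x'$ for some $\alpha>0$. When $n=1$, \eqref{low} is the equation $v'=f(v)$.

\begin{remark}\label{scope}
The corresponding result is \cite[Theorem 1.6]{CW}, where $f(0)=0$ and $f'(0)\le0$. Its part (i) is printed with a growth condition on $u$ only. Its proof, however, uses that $u$ is bounded, both to bound the linearized coefficient and to extract a limit. This restriction is also pointed out in the introduction of \cite{CM}. Case (a) therefore contains all that is proved there, and (ii) holds as stated there. Case (b) gives the printed growth version, read locally uniformly in $t$, whenever $f'$ is bounded. We do not prove the printed statement when $f'$ is unbounded and, at the same time, $u$ is unbounded in some slab. That case is not covered by the argument of \cite{CW} either, and we do not know whether it holds.
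\end{remark}

As in \cite{CW}, part (ii) and a Fujita type theorem give the following.

\begin{theorem}[Nonexistence]\label{NH}
Let $n\ge2$ and $1<p\le\frac{n-1+2s}{n-1}$. If $f(u)=u^p$, then every nonnegative bounded solution of \eqref{half} vanishes identically.
\end{theorem}

The whole space result \cite[Theorem 1.8]{CW} also follows from Theorem \ref{MP} in a few lines.

\begin{theorem}\label{WS}
Let $f\in C^1([0,\infty))$ with $f'\le0$, and let $u$ be a nonnegative bounded solution of \eqref{whole}. Then $u$ depends only on $t$. If $0$ is the only zero of $f$, then $u\equiv0$. If $f<0$ on $[0,\infty)$, then there is no such solution.
\end{theorem}

The idea behind Theorem \ref{MH} is as follows. Let $w_\lambda(x,t)=u(x^\lambda,t)-u(x,t)$. It is a supersolution in all of $\Sigma_\lambda$, including the part $\{x_1\le0\}$, where it equals the reflection of $u$. So its positive part carries the mass of $u$ in a distant slab. If $w_\mu\ge0$, then the negative part of $w_\lambda$ is at most $C(\lambda-\mu)$ times that same mass. For small $\lambda-\mu$, the positive part therefore dominates one unit of time later. The size of $u$ cancels in this comparison, so no distinction between small and large values is needed.

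Several ingredients have earlier sources. Weighing the positive part of a supersolution against its negative part is the strategy of Pol\'a\v cik \cite{P} and, for $\fl$, of Jarohs and Weth \cite{JW}, in bounded domains. Reflected kernels of stable processes were used for moving planes in \cite{BLW,FW}. The proof of Theorem \ref{MP} uses the splitting of the singular integral from \cite{CLL} and a power weight as in \cite{CW}. Lemma \ref{mass} is a test function estimate of a familiar kind (compare \cite{BSV}), and it plays the role of the averaging effect in \cite{CM,CGW}. What we add is the combination of these ideas into a step of fixed length.

Section 2 contains the proof of Theorem \ref{MP}. Theorems \ref{MH} and \ref{NH} are proved in Section 3, and Theorem \ref{WS} in Section 4. The Appendix records two routine facts.

\section{Maximum principles}

We begin with the size of $q_r$. Let $p^{(N)}_r$ denote the heat kernel of $\fl$ in $\R^N$, viewed as a function of the radius. We use two classical facts. The first is the bound of Blumenthal and Getoor \cite{BG}: for $r$ in a compact subset of $(0,\infty)$,
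\begin{equation}\label{BG}
c(1+|z|)^{-N-2s}\le p^{(N)}_r(|z|)\le C(1+|z|)^{-N-2s}.
\end{equation}
The second is the identity
\begin{equation}\label{grad}
\nabla_z\, p^{(N)}_r(|z|)=-2\pi z\,p^{(N+2)}_r(|z|),
\end{equation}
see \cite{BJ}. It holds for Gaussian kernels, and $p_r^{(N)}$ is a mixture of these with weights independent of $N$. Put
\[
d(x)=\lambda-x_1,\qquad \kappa(x')=(1+|x'|)^{-n-2-2s}.
\]

\begin{lemma}\label{kernel}
We have $q_r>0$ in $\Sigma_\lambda\times\Sigma_\lambda$. If $1\le r\le2$ and $0<d(x),d(y)\le D$, then
\[
c\,d(x)d(y)\kappa(x'-y')\le q_r(x,y)\le C\,d(x)d(y)\kappa(x'-y'),
\]
where $c,C>0$ depend only on $n,s,D$.
\end{lemma}

\begin{proof}
By \eqref{grad},
\[
q_r(x,y)=2\pi\int_{|d(x)-d(y)|}^{d(x)+d(y)}\xi\,p_r^{(n+2)}\Big(\sqrt{\xi^2+|x'-y'|^2}\Big)\,d\xi .
\]
The integral of $\xi$ over this interval is $2d(x)d(y)$. By \eqref{BG}, the other factor is comparable to $\kappa(x'-y')$.
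\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MP}]
Take $t_0=0$ and extend $g,h$ antisymmetrically to $\R^n$. Set
\[
\psi_1=e^{-Lt}p_t*g,\qquad \psi_2=e^{Lt}p_t*h,\qquad \psi=\psi_1-\psi_2 .
\]
These functions are antisymmetric, and in $\Sigma_\lambda$ we have $\psi_1=e^{-Lt}Q_tg\ge0$ and $\psi_2=e^{Lt}Q_th\ge0$. They solve $\cH\psi_1=-L\psi_1$ and $\cH\psi_2=L\psi_2$, are continuous up to $t=0$, and are $O((1+|x|)^\gamma)$; see Lemma \ref{flow}. Hence
\[
\psi\le M,\qquad \cH\psi=-L(\psi_1+\psi_2)\le-L|\psi|\qquad\text{in }\Sigma_\lambda .
\]

Fix $\beta\in(\gamma,2s)$ and let $\rho(x)=(1+|x|^2)^{\beta/2}$. Since $|D^2\rho|\le C\rho$ and $\rho(x+z)\le C\rho(x)\rho(z)$, there is $A$ with $|\fl\rho|\le A\rho$. For $\varepsilon>0$, put
\[
E=\varepsilon e^{(A+L)t}\rho,\qquad Z=w-\psi+E ,
\]
so that $\cH E\ge LE$. In $\overline{\Sigma_\lambda}\times[0,t_1]$, the function $Z$ is positive for $t=0$, on $T_\lambda$, and for large $|x|$. If it is not positive everywhere, there is a first time $t>0$ at which it vanishes, at some $x\in\Sigma_\lambda$. At this point $w=\psi-E<M$, so \eqref{super} gives
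\[
\cH Z\ge-L|w|+L|\psi|+LE\ge0 .
\]
On the other hand, $Z_t(x,t)\le0$. For $y\in\Sigma_\lambda$ we have $Z(y,t)\ge0$ and $|x-y|\le|x-y^\lambda|$, so
\[
\fl Z(x,t)\le-C_{n,s}\int_{\Sigma_\lambda}\frac{Z(y,t)+Z(y^\lambda,t)}{|x-y^\lambda|^{n+2s}}\,dy<0 ,
\]
because the numerator equals $E(y,t)+E(y^\lambda,t)$. This is a contradiction. Thus $Z>0$, and we let $\varepsilon\to0$.
\end{proof}

\section{Liouville type theorem in a half space}

Let $u$ be as in Theorem \ref{MH}, and fix $R\ge1$. In case (a), let $M$ be the supremum of $u$ over $\{x_1\le2R+3\}\times\R$. In case (b), let $M=\infty$. In both cases $f$ is Lipschitz on $[0,M]\cap\R$, with some constant $L$. Also, $u\le C(1+|x|)^\gamma$ in $\{x_1\le2R+3\}$ on bounded time intervals, with $\gamma=0$ in case (a). From now on, the positive constants $c,C$ depend only on $n,s,R,L$.

We measure $u$ in a near slab $S_0=\{0<y_1<R\}$ and in a far slab $S_1=\{2R+1<y_1<2R+2\}$:
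\[
N(x',t)=\int_{S_0}\kappa(x'-y')u(y,t)\,dy,\qquad F(x',t)=\int_{S_1}\kappa(x'-y')u(y,t)\,dy .
\]
Recall that $w_\lambda(x,t)=u(x^\lambda,t)-u(x,t)$, and write $w_\lambda^-=\max\{-w_\lambda,0\}$.

\begin{lemma}\label{key}
For $0<x_1<\lambda\le R$, $t\in\R$ and $1\le r\le2$,
\begin{equation}\label{keyineq}
\frac{w_\lambda(x,t)}{\lambda-x_1}\ge c\,F(x',t-r)-C\int_{\{0<y_1<\lambda\}}\kappa(x'-y')\,w_\lambda^-(y,t-r)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We first check \eqref{super} in all of $\Sigma_\lambda$. Where $0<x_1<\lambda$, both $u(x,t)$ and $u(x^\lambda,t)$ are at most $M$, so
\[
\cH w_\lambda=f(u(x^\lambda,t))-f(u(x,t))\ge-L|w_\lambda| .
\]
Where $x_1\le0$, we have $u(x,\cdot)\equiv0$ and $u\ge0$, so $\cH u(x,t)\in[-\infty,0]$. Also $w_\lambda=u(x^\lambda,t)\ge0$ there. If $w_\lambda<M$, it follows that
\[
\cH w_\lambda\ge f(w_\lambda)\ge f(0)-Lw_\lambda\ge-L|w_\lambda| .
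\]

Choose a continuous function $\chi(y_1)$ with values in $[0,1]$, equal to $1$ on $S_1$ and supported in $[2R,2R+3]$. For $y\in\Sigma_\lambda$, put
\[
g(y)=(\chi u)(y^\lambda,t-r),\qquad h(y)=w_\lambda^-(y,t-r).
\]
Then $g$ is supported in $\{y_1\le0\}$, where $g\le w_\lambda(\cdot,t-r)$, and $g\le M$. Moreover, $w_\lambda^-\le u$, so $h$ vanishes outside $\{0<y_1<\lambda\}$ and the growth conditions hold. Theorem \ref{MP} with $t_0=t-r$ gives
\[
w_\lambda(x,t)\ge e^{-2L}Q_rg(x)-e^{2L}Q_rh(x).
\]
Now use Lemma \ref{kernel}, noting that $1\le d(y)\le2R+2$ when $y^\lambda\in S_1$.
\end{proof}

The next lemma connects the two slabs, and reflects the long jumps of $\fl$. Fix $\varphi\in C_c^\infty(S_1\cap\{|y'|<1\})$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$, and set
\[
m(x',t)=\int_{\R^n}u(y_1,x'+y',t)\varphi(y)\,dy .
\]

\begin{lemma}\label{mass}
For all $x'$ and $t$,
\begin{align}
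\int_1^2N(x',t-r)\,dr&\le C\,m(x',t),\label{Nm}\\
\int_{\R^{n-1}}\kappa(x'-y')\,m(y',t)\,dy'&\le C\,F(x',t).\label{mF}
\end{align}
\end{lemma}

\begin{proof}
At each zero $y$ of $\varphi$,
\[
\fl\varphi(y)=-C_{n,s}\int_{\R^n}\frac{\varphi(z)}{|y-z|^{n+2s}}\,dz<0 ,
\]
and for $y\in S_0$ this is at most $-c\kappa(y')$. In particular, $\{\fl\varphi\ge0\}$ is a compact subset of $\{\varphi>0\}$. Therefore
\[
\fl\varphi\le C\varphi-c\,\kappa(y')\mathbf 1_{S_0}\qquad\text{in }\R^n .
\]
Test the equation with $\varphi$, writing $u$ for $u(y_1,x'+y',t)$. Since $f(u)\ge-Lu$ in $S_1$,
\[
m_t=\int f(u)\varphi\,dy-\int u\,\fl\varphi\,dy\ge-(L+C)m+cN .
\]
Multiplying by $e^{(L+C)t}$ and integrating over $(t-2,t)$ gives \eqref{Nm}, as $m,N\ge0$. Inequality \eqref{mF} follows from Fubini's theorem, because $\kappa(x'-y')\le C\kappa(x'-y'-z')$ for $|z'|<1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MH}]
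(i) The argument has three steps.

\smallskip
\emph{Step 1. A lower bound for the derivative.}
In \eqref{keyineq}, drop the first term on the right and use $w_\lambda^-\le u$. Integrating over $r\in[1,2]$ and using \eqref{Nm}, we get $w_\lambda(x,t)\ge-C(\lambda-x_1)m(x',t)$. Letting $x_1\uparrow\lambda$ gives
\begin{equation}\label{der}
\frac{\partial u}{\partial x_1}(x,t)\ge-C\,m(x',t),\qquad 0<x_1\le R .
\end{equation}

\smallskip
\emph{Step 2. The plane advances by a fixed amount.}
Let $0\le\mu\le\lambda\le R/2$, and suppose that $w_\mu\ge0$ in $\Sigma_\mu\times\R$. Given $y$ with $0<y_1<\lambda$, put $\bar y=y^\mu$ if $y_1<\mu$, and $\bar y=y$ otherwise. Then $u(\bar y,t)\ge u(y,t)$. The segment from $\bar y$ to $y^\lambda$ lies in $S_0$, points in the positive $x_1$ direction, and has length at most $2(\lambda-\mu)$. So \eqref{der} gives
\[
w_\lambda^-(y,t)\le C(\lambda-\mu)\,m(y',t).
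\]
Insert this into \eqref{keyineq} with $r=1$, and use \eqref{mF}. We obtain
\begin{equation}\label{step}
\frac{w_\lambda(x,t)}{\lambda-x_1}\ge\big(c_0-C_0(\lambda-\mu)\big)F(x',t-1),\qquad 0<x_1<\lambda ,
\end{equation}
with $c_0,C_0>0$ independent of $\lambda,\mu,x,t$. Since $w_\lambda\ge0$ for $x_1\le0$, we conclude that $w_\lambda\ge0$ in $\Sigma_\lambda\times\R$ whenever $\lambda-\mu\le c_0/C_0$.

\smallskip
\emph{Step 3. Conclusion.}
Clearly $w_0\ge0$ in $\Sigma_0\times\R$. Finitely many applications of Step 2 show that $w_\lambda\ge0$ in $\Sigma_\lambda\times\R$ for every $\lambda\in[0,R/2]$. We may now take $\mu=\lambda$ in \eqref{step} and let $x_1\uparrow\lambda$. This yields
\[
\frac{\partial u}{\partial x_1}(x,t)\ge\frac{c_0}{2}F(x',t-1),\qquad 0<x_1\le R/2 .
\]
The right side is nonnegative, and it is positive if $u$ is. As $R$ is arbitrary, (i) follows.

\medskip
(ii) We argue by translation, as in \cite{PQS,CW}. By (i), the functions $u_j(x,t)=u(x_1+j,x',t)$ increase to $v(x',t)$, so $u\le v\le\sup u$. They solve the equation in $\{x_1>-j\}$. By dominated convergence, $v$ is a weak solution of \eqref{whole}.

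To see that $v$ is classical, we use the interior estimates of \cite[Theorems 1.3 and 1.1]{FR} for weak solutions of $\cH U=G$ in $B_1\times(-1,0)$. They state the following, in $B_{1/2}\times(-\frac12,0)$, for small $\alpha>0$.
\begin{itemize}
\item The $C^{\alpha,\alpha/2s}_{x,t}$ norm of $U$ is at most a constant times
$\|U\|_{L^\infty(\R^n\times(-1,0))}+\|G\|_{L^\infty}$.
\item If $U$ is $C^{\alpha,\alpha/2s}_{x,t}$ in $\R^n\times(-1,0)$ and $G$ is $C^{\alpha,\alpha/2s}_{x,t}$, then $U$ is $C^{2s+\alpha}$ in $x$ and $C^{1+\alpha/2s}$ in $t$.
\end{itemize}
The first estimate applies to $u_j$ in any given unit cylinder once $j$ is large, with a bound independent of $j$ and of the cylinder. So $v$ and $f(v)$ are uniformly H\"older continuous, and the second estimate shows that $v$ is classical. Since $v$ does not depend on $x_1$, it solves \eqref{low} by Lemma \ref{dim}.
\end{proof}

For Theorem \ref{NH} we need the following Fujita type theorem. Sugitani states it for the Duhamel integral equation, which bounded classical solutions satisfy.

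\begin{lemma}[\cite{S}]\label{Fujita}
Let $k\ge1$ and $1<p\le1+2s/k$. If $v$ is a nonnegative bounded classical solution of $v_t+\fl v=v^p$ in $\R^k\times[t_0,\infty)$, then $v(\cdot,t_0)\equiv0$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{NH}]
Theorem \ref{MH}(ii) gives a bounded solution $v\ge u\ge0$ of \eqref{low} with $f(v)=v^p$. By Lemma \ref{Fujita} with $k=n-1$ and arbitrary $t_0$, we have $v\equiv0$. Hence $u\equiv0$.
\end{proof}

\section{A Liouville type theorem in the whole space}

\begin{proof}[\bf Proof of Theorem \ref{WS}]
Fix $\lambda\in\R$. Since $f'\le0$, we have $\cH w_\lambda\ge0$ wherever $w_\lambda<0$. Apply Theorem \ref{MP} with $L=M=0$, $g=0$ and $h=w_\lambda^-(\cdot,t-r)$. For $x\in\Sigma_\lambda$ and every $r>0$, it gives
\[
w_\lambda(x,t)\ge-\|u\|_\infty\int_{\Sigma_\lambda}q_r(x,y)\,dy=-\|u\|_\infty\int_{\{|z_1|<d(x)\,r^{-1/(2s)}\}}p_1(z)\,dz .
\]
Letting $r\to\infty$, we get $w_\lambda\ge0$. So $u$ is nondecreasing in $x_1$ and, by rotation invariance, in every direction. Therefore $u=u(t)$ and $u'=f(u)$.

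In each of the two remaining cases, $f\le0$, so $u$ is nonincreasing and bounded. Its limit as $t\to-\infty$ is then a zero of $f$. In the first case this limit is $0$, whence $u\equiv0$. In the second case $f$ has no zero, which is a contradiction.
\end{proof}

\section{Appendix}

\begin{lemma}\label{flow}
Let $G$ be continuous on $\R^n$, with $|G|\le C(1+|x|)^\gamma$ and $0\le\gamma<2s$. Then $U=p_t*G$ solves $\cH U=0$ classically for $t>0$, and is continuous up to $t=0$ with $U(\cdot,0)=G$. Moreover, $|U|\le C'(1+|x|)^\gamma$ on bounded time intervals.
\end{lemma}

\begin{proof}
By scaling, $U(x,t)=\int p_1(z)G(x-t^{1/(2s)}z)\,dz$, and by \eqref{BG} the function $(1+|z|)^\gamma p_1(z)$ is integrable. This gives the bound and the continuity. By \eqref{BG}, \eqref{grad} and scaling, $\nabla p_t$, $D^2p_t$ and $\partial_tp_t$ are $O((1+|z|)^{-n-2s})$, locally uniformly in $t>0$. So $\cH$ may be applied under the integral sign, and $\cH p=0$.
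\end{proof}

\begin{lemma}\label{dim}
On bounded $C^{2s+\alpha}$ functions of $x'$ alone, the fractional Laplacians of $\R^n$ and $\R^{n-1}$ agree.
\end{lemma}

\begin{proof}
For $n=1$ both are zero. For $n\ge2$, scaling gives
\[
\int_\R|z|^{-n-2s}\,dz_1=a\,|z'|^{-(n-1)-2s}
\]
with $a>0$. So the two operators are proportional on such functions. Both map $\cos x_2$ to itself, hence they are equal.
\end{proof}

\end{document}
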